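\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\sn}{\bar\partial}
\newcommand{\G}{\mathscr G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Global expanding solutions of the Euler--Poisson system\\ for every adiabatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

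\begin{document}
\maketitle

\begin{abstract}
We construct global solutions of the three-dimensional Euler--Poisson system with a physical vacuum boundary for every $\gamma>1$, in the gravitational and the plasma case, without symmetry. The density profile is arbitrary. The velocity need not be close to an affine field: we ask only that free streaming be free of collisions, also at $t=\infty$, and that the density be small or the speed large. This follows from a general theorem: every nondegenerate linearly expanding flow, with or without pressure, is nonlinearly stable. The nonradial problem had been solved for $\gamma=1+\frac1n$, $n\ge2$, and for $\gamma<\frac{14}{13}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A polytropic gas which fills a moving region $\Omega(t)\subset\R^3$, is surrounded by vacuum, and feels its own gravitational ($c=1$) or electrostatic ($c=-1$) field obeys
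\begin{subequations}\label{E:EP}
\begin{alignat}{2}
\pa_t\rho+\dv(\rho\mathbf u)&=0&&\quad\text{in }\Omega(t),\\
\rho(\pa_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\nabla\rho^\gamma&=-\rho\nabla\Phi&&\quad\text{in }\Omega(t),\\
\Delta\Phi=4\pi c\rho,\quad \lim_{|x|\to\infty}\Phi&=0&&\quad\text{in }\R^3,\\
\rho&=0&&\quad\text{on }\pa\Omega(t).
\end{alignat}
\end{subequations}
The boundary moves with the velocity $\mathbf u$. We impose the physical vacuum condition
\begin{equation}\label{E:PV}
\rho_0>0\ \text{ in }\Omega_0,\qquad \rho_0=0\ \text{ and }\ \pa_n(\rho_0^{\gamma-1})<0\ \text{ on }\pa\Omega_0,
\end{equation}
and call the resulting free boundary problem EP$_\gamma$.

Had\v zi\'c and Jang \cite{HJ} constructed global nonradial solutions of EP$_\gamma$. Their data have small density and lie near the affine motions of Sideris \cite{Si}, and the indices they obtain are
\begin{equation}\label{E:OLD}
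\gamma=1+\tfrac1n\quad(n=2,3,\dots)\qquad\text{or}\qquad 1<\gamma<\tfrac{14}{13}.
\end{equation}
They expected all $\gamma<\frac53$ to be within reach, and regarded $\gamma<\frac53$ as the one restriction which is not technical. We show that no restriction on $\gamma$ is needed, and that the data may be far from affine.

\begin{theorem}[Main result in Eulerian form]\label{T:EULER}
Let $\gamma>1$ and $c=\pm1$. Let $\Omega_0$ be a finite union of smooth domains whose closures are disjoint and diffeomorphic to a closed ball. Let $\rho_0^{\gamma-1},\mathbf u_0\in C^\infty(\overline\Omega_0)$ satisfy \eqref{E:PV}, and assume that
\begin{equation}\label{E:FREE}
x\mapsto(1-\vartheta)x+\vartheta\,\mathbf u_0(x)\ \text{ is a smooth embedding of }\overline\Omega_0\text{ for every }\vartheta\in[0,1].
\end{equation}
Then there is $\varepsilon_0>0$ such that, whenever $A,V>0$ and
\[
A+A^{\gamma-1}\le\varepsilon_0V^2,
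\]
the problem EP$_\gamma$ with data $(A\rho_0,V\mathbf u_0)$ has a global classical solution, unique in the class of Definition~\ref{D:SOL}. It satisfies the physical vacuum condition at all times, and $t^3\rho(t,t\,\cdot)$ converges uniformly on $\R^3$ as $t\to\infty$.
\end{theorem}

This is a special case of Theorem~\ref{T:MAIN}, which allows data of finite regularity and states that \emph{every} expanding solution, in the sense of Definition~\ref{D:SOL}, is stable.

\begin{remark}
The choice $V=1$ gives global existence for small densities. The choice $A=1$ gives global existence for a prescribed density of any mass, if the speed is large. Condition \eqref{E:FREE} says that the lines $x+t\mathbf u_0(x)$ neither meet nor focus, even at $t=\infty$. It holds if $(\mathbf u_0(x)-\mathbf u_0(x'))\cdot(x-x')\ge c_0|x-x'|^2$ with $c_0>0$. An example is the gradient of a uniformly convex function plus an arbitrary rigid rotation.
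\end{remark}

Expansion as a mechanism for global existence goes back to Serre \cite{Se} and Grassin \cite{Gr}. For the Euler equations with a physical vacuum, the affine motions were proved stable in \cite{HJ1} for $\gamma\le\frac53$ and in \cite{SS} for larger $\gamma$. Parmeshwar, Had\v zi\'c and Jang \cite{PHJ} allowed general small densities with $\mathbf u_0(x)\approx x$, and Parmeshwar \cite{Pa} treated several gravitating bodies. When the field is present, both of these works assume \eqref{E:OLD}. The linearly expanding Goldreich--Weber stars, for which $\gamma=\frac43$, are stable by \cite{HJL}.

The closest recent work is that of Chen and Lin \cite{CL}. They prove global expansion for all $\gamma>1$, any mass and large outward speed, \emph{in spherical symmetry}. In that class they also treat general pressure laws and obtain finer asymptotics, which we do not attempt. They overcome the limited regularity of the field by estimates of fractional order for a Jacobi operator.

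We also work at fractional order, using the Littlewood--Paley decomposition by orthogonal polynomials on the ball; see \cite{KPX} for the associated spaces. Without symmetry the field is no longer given by the enclosed mass, and two further ingredients enter. First, we localise the energy to the distance which sound can still travel, in the spirit of Kato's uniformly local norms \cite{Ka}. Second, we split off a boundary layer of the density and integrate its field by parts in time.

Several other tools are borrowed. The weighted energy and its coupling to the vorticity come from \cite{CS,JM}, and the rescaling and time weights from \cite{HJ,SS,PHJ}. We differentiate the field tangentially as in \cite{GL,HJ} and recover normal derivatives from its divergence and curl as in \cite{HJ}. The pressure is paralinearised in the manner of Bony \cite{Bo}.

Local existence with a field was studied by Gu and Lei \cite{GL} for $1<\gamma<3$ in a periodic slab, and is sketched in \cite{HJ}. We prove the version that we need for all $\gamma>1$, starting from the local theory of Ifrim and Tataru \cite{IT} for the Euler equations.

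\medskip\noindent
{\bf Plan of the paper.} Section~\ref{S:STATE} contains the Lagrangian formulation and the stability theorem. The estimates and the proofs of both theorems are in Section~\ref{S:ENERGY}. Appendix~\ref{S:LWP} treats local existence and uniqueness.

\section{Formulation and precise statement of the main theorem}\label{S:STATE}

\subsection{Lagrangian coordinates and rescaling}

Put $\alpha=\frac1{\gamma-1}$. The reference domain $B$ is a finite union of balls $\{|y-y_i|<d_i\}$ with disjoint closures, and $w=d_i^2-|y-y_i|^2$ on the $i$th ball. A \emph{polynomial} is a function which is polynomial on each ball. Local formulas are written for the unit ball, where $w=1-|y|^2$, and are carried to each component by a translation and a dilation.

Let $\eta(t,\cdot):\overline B\to\overline{\Omega(t)}$ be the flow map. We label the particles so that
\begin{equation}\label{E:GAUGE}
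(\rho\circ\eta)\det\nabla\eta=\delta^\alpha w^\alpha
\end{equation}
for a constant $\delta>0$. Such labels are constructed in Section~\ref{SS:PROOF}. For $\beta>-1$ let $L^2_\beta=L^2(B,w^\beta dy)$, with norm $\|\cdot\|_\beta$ and inner product $\langle\cdot,\cdot\rangle_\beta$. The adjoint of $\nabla:L^2_\beta\to L^2_{\beta+1}$ is $\nabla^*f=-w^{-\beta}\dv(w^{\beta+1}f)$. Set
\[
W(F)=\alpha(\det F)^{-1/\alpha},\qquad G(x)=\frac{x}{|x|^3},\qquad
\G[\eta,m](y)=\int_BG(\eta(y)-\eta(z))\,m(z)\,dz .
\]
By the Piola identity, EP$_\gamma$ becomes (with $\beta=\alpha$ in $\nabla^*$)
\begin{equation}\label{E:ETA}
\eta_{tt}+a^2\nabla^*W'(\nabla\eta)+\kappa\,\G[\eta,w^\alpha]=0,\qquad(\eta,\eta_t)|_{t=0}=(\eta_0,v_0),
\end{equation}
with $a^2=\delta$ and $\kappa=c\delta^\alpha$. We treat $a\ge0$ and $\kappa\in\R$ as independent parameters. Thus $a=0$ describes pressureless flow, and $a=\kappa=0$ describes free streaming. In the variables $\tau=\log(1+t)$ and $\zeta=\eta/(1+t)$ the equation reads
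\begin{equation}\label{E:ZETA}
\zeta_{\tau\tau}+\zeta_\tau+\epsilon^2\nabla^*W'(\nabla\zeta)+\kappa e^{-\tau}\G[\zeta,w^\alpha]=0,\qquad
\epsilon(\tau)=ae^{-b\tau},\quad b=\frac3{2\alpha}.
\end{equation}
For matrices we write $F\wedge H=F^\top H-H^\top F$. The initial vorticity is $\omega_0=\nabla\eta_0\wedge\nabla v_0$.

\subsection{Notation}

\noindent{\bf Vector fields.} Let $\sn=(\sn_{ij})_{i<j}$, where $\sn_{ij}=y_i\pa_j-y_j\pa_i$, and let $D=(\sqrt w\,\nabla,\sn)$. The letter $Z$ denotes any of the fields $\sn_{ij}$ and $w\pa_i$, and $Z^k$ any product of $k$ of them. These fields are tangent to $\pa B$, and they span at least a plane at each point of $\overline B$.

\medskip\noindent{\bf Frequency decomposition.} Let $\beta>0$, and let $\Pi_n$ be the space of polynomials of degree at most $n$. The operator
\[
\mathcal L_\beta=D^*D=\nabla^*\nabla-\sum_{i<j}\sn_{ij}^2=-\Delta+(y\cdot\nabla)^2+(2\beta+3)\,y\cdot\nabla
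\]
is symmetric in $L^2_\beta$ and preserves $\Pi_n$. It therefore equals $n(n+2\beta+3)$ on $\mathcal V_n^\beta=\Pi_n\ominus\Pi_{n-1}$. Let $\Lambda$ be the self-adjoint operator which equals $n+\beta+\frac32$ on $\mathcal V^\beta_n$, so that $\Lambda^2=\mathcal L_\beta+(\beta+\frac32)^2$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For dyadic $\lambda$ put
\[
S_\lambda^\beta=\chi(\Lambda/\lambda),\qquad P^\beta_\lambda=S^\beta_\lambda-S^\beta_{\lambda/2}.
\]
These operators take values in $\Pi_{2\lambda}$ and vanish for $\lambda<1$. The operator $\nabla$ lowers the degree by one and $\nabla^*$ raises it by at most one. Hence $\nabla$ maps $\mathcal V_n^\beta$ to $\mathcal V_{n-1}^{\beta+1}$, $\nabla^*$ maps back, and
\begin{equation}\label{E:INT}
\nabla S^\beta_\lambda=S^{\beta+1}_\lambda\nabla,\qquad S_\lambda^\beta\nabla^*=\nabla^*S_\lambda^{\beta+1},\qquad \sn S^\beta_\lambda=S^\beta_\lambda\sn .
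\end{equation}
The weight $w^{\beta+1}$ removes all boundary terms, so \eqref{E:INT} holds whenever the function and the derivative in question lie in the corresponding weighted spaces. In particular the form domain of $\mathcal L_\beta$ is $\{f:f,Df\in L^2_\beta\}$. We omit the superscript $\beta$. It is $\alpha$ for vectors such as $\zeta$, and $\alpha+1$ for matrices such as $\nabla\zeta$.

\medskip\noindent{\bf Function spaces.} Define
\[
\|f\|_{X^\sigma_\beta}=\sup_\lambda\lambda^\sigma\|P_\lambda f\|_\beta,\qquad
\|F\|_{\cC^\sigma}=\sup_\lambda\lambda^\sigma\|P^{\alpha+1}_\lambda F\|_{\infty},
\]
where $\|\cdot\|_\infty$ is the supremum norm. We fix once and for all
\begin{equation}\label{E:EXP}
4+\alpha<s<4+2\alpha,\qquad 0<r<\min\{1,s-4-\alpha\},\qquad\theta=\frac r3,\qquad\nu=\frac14\min\{1,b\}.
\end{equation}
Note that $\theta<\alpha$. The norm $\|f\|_*=\|f\|_\infty+\|\nabla f\|_{\cC^r}$ controls that of $C^{1,\theta}(\overline B)$, by \eqref{E:EMB} below. Data are measured by
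\[
\cS^\sigma(\eta_0,v_0)=\|\eta_0\|_{X^\sigma_\alpha}+\|v_0\|_{X^\sigma_\alpha}
+a\|\nabla\eta_0\|_{X^\sigma_{\alpha+1}}+a\|\omega_0\|_{X^\sigma_{\alpha+1}} .
\]

\subsection{Main result}

If $\zeta$ is an orientation preserving $C^1$ embedding of $\overline B$, let
\[
\cQ(\zeta)=\|\zeta\|_*+\sup_{y\ne z}\frac{|y-z|}{|\zeta(y)-\zeta(z)|}.
\]
For all other maps put $\cQ=\infty$. For time dependent $\zeta$ let
\[
\cK(\tau)=\|\zeta_\tau\|_*+\epsilon\|\nabla\zeta\|_{\cC^{1+r}},
\]
where the last term is absent if $a=0$.

\begin{definition}\label{D:SOL}
A \emph{solution} on $[0,T)$ is a map $\zeta\in C^1([0,T);C^1(\overline B))$, or the corresponding $\eta$, which satisfies \eqref{E:ZETA} and for which $\cQ(\zeta(\tau))$ and $\cK(\tau)$ are locally bounded. It is \emph{expanding} if $T=\infty$ and
\[
\sup_{\tau\ge0}\cQ(\zeta(\tau))+\int_0^\infty\cK(\tau)\,d\tau<\infty .
\]
\end{definition}

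If $a>0$, then $\sqrt w\,\nabla^2\zeta$ is continuous up to $\pa B$, by Lemma~\ref{L:BASIC}(b). So the equation holds classically. Moreover $\rho^{\gamma-1}\circ\eta=\delta w(\det\nabla\eta)^{-1/\alpha}$ is $C^1$ up to $\pa B$, with nonzero gradient there. This is the physical vacuum condition.

\begin{theorem}\label{T:MAIN}
Let $\gamma>1$, and let $\bar\eta$ be an expanding solution with parameters $\bar a\ge0$ and $\bar\kappa\in\R$. For every $M$ there are $\varepsilon_0,C>0$ with the following property. If $a>0$, $\cS^s(\eta_0,v_0)\le M$ and
\begin{equation}\label{E:CLOSE}
|a-\bar a|+|\kappa-\bar\kappa|+\|\eta_0-\bar\eta(0)\|_\alpha+\|v_0-\bar\eta_t(0)\|_\alpha\le\varepsilon_0,
\end{equation}
then \eqref{E:ETA} has a unique global solution. It is expanding, $\cK(\tau)\le Ce^{-\nu\tau}$, and $\cS^s(\eta(t),\eta_t(t))$ is locally bounded. Furthermore:
\begin{enumerate}
\item[(a)] $\sup_\tau\|\zeta(\tau)-\bar\zeta(\tau)\|_*$ tends to zero with the left side of \eqref{E:CLOSE}.
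\item[(b)] There is an embedding $v_\infty\in C^{1,\theta}(\overline B)$ such that
\[
\Big\|\frac{\eta(t)}{1+t}-v_\infty\Big\|_{C^{1,\theta}}+\|\eta_t(t)-v_\infty\|_{C^{1,\theta}}\le C(1+t)^{-\nu}.
\]
\item[(c)] As $t\to\infty$, with errors measured in $L^2_\alpha$,
\[
\eta_{tt}=-a^2t^{2-3\gamma}\big(\nabla^*W'(\nabla v_\infty)+O(t^{-\nu})\big)-\kappa t^{-2}\big(\G[v_\infty,w^\alpha]+O(t^{-\nu})\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[The affine case]
The setting of \cite{HJ} corresponds to $\bar a=\bar\kappa=0$ and $\bar\eta=(A_0+tA_1)y$. This motion is expanding when $\det A_1>0$ and $\det(A_0+tA_1)>0$ for all $t\ge0$. The latter condition is also used, tacitly, in the proof of \cite[Lemma 2.1]{HJ}. The norms of \cite{HJ} have order $N\ge2\alpha+12$, and they control $\cS^s$ by Lemmas~\ref{L:BASIC}(c) and~\ref{L:PARA}(a). Theorem~\ref{T:MAIN} thus yields global solutions near these motions for all $\gamma>1$. It requires fewer derivatives than \cite{HJ}, and it propagates only the derivatives that it requires.
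\end{remark}

\begin{remark}
No smallness of $\bar a$ or $\bar\kappa$ is assumed. For $\gamma>\frac43$, part (c) shows that the field eventually dominates the pressure. Integrating twice, we then find that $\eta-tv_\infty-\kappa\G[v_\infty,w^\alpha]\log t$ converges in $L^2_\alpha$.
\end{remark}

\noindent{\bf A priori assumptions.} In the estimates of Section~\ref{S:ENERGY} we assume that $0<a\le M$, $|\kappa|\le M$ and
\begin{equation}\label{E:AP}
\sup_{0\le\tau<T}\cQ(\zeta(\tau))+\int_0^T\cK(\tau)\,d\tau\le K .
\end{equation}
The constant $K$ need not be small. Implicit constants may depend on $K$, $M$, $B$ and the exponents. They do not depend on $a$, $\kappa$, $T$ or the frequency. Unless stated otherwise, they do not depend on the parameters $x,\ell,\ell_0,h,R$ introduced below.

\section{Energy estimates and proof of the main theorem}\label{S:ENERGY}

\subsection{Localised norms}

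For $x\in\overline B$ and $0<\ell\le\infty$ let
\[
\phi(y)=\phi_{x,\ell}(y)=\big(1+|y-x|^2/\ell^2\big)^{-1/2},\qquad |f|_{\beta,\ell}=\sup_{x}\|\phi_{x,\ell}f\|_\beta .
\]
Then $|\nabla\phi^{-1}|\le1/\ell$ and $|\nabla\phi|\le\phi/\ell$. For $\ell\le\ell'$,
\begin{equation}\label{E:MONO}
|f|_{\beta,\ell}\le|f|_{\beta,\ell'}\le\frac{\ell'}\ell|f|_{\beta,\ell},\qquad
|f|_{\beta,\ell}\le\|f\|_\beta\lesssim(1+\ell^{-1})|f|_{\beta,\ell}.
\end{equation}
Given $\ell_0\in[0,\infty]$, we put
\[
\ell_\lambda=\ell_0+\lambda^{-1},\qquad \nn f_{\sigma,\beta}=\sup_\lambda\lambda^\sigma|P_\lambda f|_{\beta,\ell_\lambda}.
\]
For $\ell_0=\infty$ this is the norm of $X^\sigma_\beta$. Later $\ell_0$ will be a large multiple of $\epsilon(\tau)$, which is comparable to the distance that sound travels after time $\tau$. Summing \eqref{E:MONO} over frequencies gives
\begin{equation}\label{E:TAIL}
|f-S_\mu f|_{\beta,\ell_\lambda}\lesssim\mu^{-\sigma}\nn f_{\sigma,\beta}\qquad(\mu\le\lambda,\ \sigma>1).
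\end{equation}

\begin{lemma}\label{L:BASIC}
Let $\beta>0$, $\lambda\ge1$ and $\ell\ge1/\lambda$.
\begin{enumerate}
\item[(a)] $S_\lambda$ and $P_\lambda$ are uniformly bounded in the norms $\|\phi^{\pm1}\cdot\|_\beta$, and
\[
\|\phi[P_\lambda,q]f\|_\beta\lesssim\lambda^{-1}\big(\|Dq\|_\infty+\ell^{-1}\|q\|_\infty\big)\|\phi f\|_\beta .
\]
\item[(b)] If $p$ is a polynomial of degree $O(\lambda)$, then
\begin{gather*}
\|\phi Dp\|_\beta\lesssim\lambda\|\phi p\|_\beta,\qquad \|w^{j/2}\nabla^jZ^kp\|_\infty\lesssim\lambda^{j+k}\|p\|_\infty,\\
\|p\|_{C^\theta}\lesssim\lambda^{2\theta}\|p\|_\infty,\qquad\|p\|_\infty\lesssim\lambda^{\beta+2}|p|_{\beta,\ell}.
\end{gather*}
\item[(c)] For every $N$ we have $|P_\lambda f|_{\beta,\ell}\lesssim\lambda^{-N}\sum_{j+k\le N}|\nabla^j\sn^kf|_{\beta+j,\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an operator $\mathsf T$ on $L^2_\beta$ \emph{admissible} if $\|\mathsf T\|\lesssim1$ and $\|[\mathsf T,q]\|\lesssim\lambda^{-1}\|Dq\|_\infty$ for all bounded $q$. Products and adjoints of admissible operators are admissible. Let $\cR=(1+\Lambda^2/\lambda^2)^{-1}$. The operators $\cR$, $\lambda^{-1}D\cR$ and $\lambda^{-2}D(D\cR)^*$ have norm at most one, and
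\[
[\cR,q]=\lambda^{-2}\big(\cR\,(Dq)\cdot D\cR-(D\cR)^*(Dq)\,\cR\big),\qquad[D\cR,q]=(Dq)\cR+D[\cR,q].
\]
Hence $\cR$ and $\lambda^{-1}D\cR$ are admissible. So is $g(\cR)$ for $g\in C_c^\infty(\R)$, by Fourier inversion and the bound $\|[e^{it\cR},q]\|\le|t|\,\|[\cR,q]\|$. It follows that $\psi(\Lambda/\lambda)$ and $\lambda^{-1}D\psi(\Lambda/\lambda)$ are admissible if $\psi\in C_c^\infty([0,\infty))$ is constant near $0$. For admissible $\mathsf T$,
\[
\|\phi\mathsf T\phi^{-1}-\mathsf T\|=\|\phi[\mathsf T,\phi^{-1}]\|\lesssim(\lambda\ell)^{-1}\le1 .
\]
This and its adjoint prove (a), because $\phi[\mathsf T,q]\phi^{-1}=[\phi\mathsf T\phi^{-1},q]$. They also prove the first bound in (b), because $p=S_{C\lambda}p$ for a suitable $C$.

Regard $p\in\Pi_n$, $n\ge1$, as a function on $S^3\subset\R^4$ which is independent of $y_4$. Its spherical gradient has length $|Dp|$, and on each great circle it is a trigonometric polynomial of degree at most $n$. Bernstein's inequality gives $|Dp|\le n\|p\|_\infty$. This bounds $Z^kp$, which is again a polynomial. For the factor $w^{j/2}\nabla^j$, apply on each chord of the ball the classical inequality $(1-t^2)^{j/2}|p^{(j)}(t)|\le C_jn^j\sup_{[-1,1]}|p|$, and polarise.

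The lifts of $y$ and $y'$ to the upper hemisphere are at distance $O(|y-y'|^{1/2})$, which gives the H\"older bound. Next, $|p|\ge\frac12\|p\|_\infty$ on a cap of radius $\frac1{2n}$ about a maximum point. The measure $w^\beta dy=y_4^{2\beta+1}dS$ of this cap is $\gtrsim n^{-2\beta-4}$. Taking $n\approx\lambda$ and centring $\phi$ at the maximum point, we obtain the last bound in (b).

For (c), write $P_\lambda=\lambda^{-2}\psi(\Lambda/\lambda)\Lambda^2P_\lambda$, where $\psi(t)=t^{-2}$ on $[\frac12,2]$. Since $\lambda^{-1}\psi(\Lambda/\lambda)D^*$ is admissible, \eqref{E:INT} gives
\[
|P_\lambda f|_{\beta,\ell}\lesssim\lambda^{-1}\big(|P_\lambda\nabla f|_{\beta+1,\ell}+|P_\lambda\sn f|_{\beta,\ell}+|P_\lambda f|_{\beta,\ell}\big).
\]
Iterate $N$ times, and reorder the derivatives using that $[\pa_k,\sn_{ij}]$ has constant coefficients.
\end{proof}

By (b) and (c) we have $\bigcap_\sigma X^\sigma_\beta=C^\infty(\overline B)$, and
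\begin{equation}\label{E:EMB}
\begin{gathered}
\nn{\nabla f}_{\sigma-1,\beta+1}\lesssim\nn f_{\sigma,\beta},\qquad
\|F\|_{\cC^{\sigma-\alpha-3}}\lesssim\nn F_{\sigma,\alpha+1},\qquad\|f\|_\infty\lesssim\nn f_{s,\alpha},\\
\sum_\lambda\|P_\lambda F\|_{C^\theta}\lesssim\|F\|_{\cC^r},\qquad\sum_\lambda\|DP_\lambda F\|_\infty\lesssim\|F\|_{\cC^{1+r}}.
\end{gathered}
\end{equation}
For $\mu\ge1$, call $f$ a \emph{$\mu$-symbol} if $\|w^{j/2}\nabla^jZ^kf\|_\infty\lesssim_{j,k}\mu^{j+k}$ for all $j,k$. By (b), uniformly bounded polynomials of degree $O(\mu)$ are $\mu$-symbols. By the chain rule, so is any smooth function of $y$ and of $\mu$-symbols. By (c), every $\mu$-symbol satisfies
\begin{equation}\label{E:SYMB}
\|P_\lambda f\|_\beta\lesssim_N(\mu/\lambda)^N\quad\text{for all }N.
\end{equation}

\begin{lemma}\label{L:PARA}
Let $\ell=\ell_\lambda$, and write $|\cdot|_\ell$ for $|\cdot|_{\alpha+1,\ell}$.
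\begin{enumerate}
\item[(a)] We have
\[
|[P_\lambda,q]f|_\ell\lesssim\lambda^{-1}\big(\|Dq\|_\infty+\ell^{-1}\|q\|_\infty\big)|f-S_{\lambda/8}f|_\ell+\|f\|_{\cC^r}|q-S_{\lambda/8}q|_\ell .
\]
\item[(b)] If $H\in C_c^\infty(\R^{3\times3})$, $\|F\|_{\cC^r}\le K$ and $\sigma>1$, then
\[
|P_\lambda H(F)-H'(F)P_\lambda F|_\ell\lesssim\lambda^{-\sigma-1}\Big(1+\big(\|F\|_{\cC^{1+r}}+\ell^{-1}\big)\nn F_{\sigma,\alpha+1}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A count of degrees shows that $P_\lambda$ annihilates $S_{\lambda/8}f$ and $S_{\lambda/8}q\cdot S_{\lambda/8}f$. Therefore
\[
[P_\lambda,q]f=[P_\lambda,q](f-S_{\lambda/8}f)+P_\lambda\big((q-S_{\lambda/8}q)S_{\lambda/8}f\big),
\]
and Lemma~\ref{L:BASIC}(a) applies.

(b) Choose a dyadic $\mu\le\lambda$ with $\mu^{\sigma+1+r}\approx\lambda^{\sigma+1}$. Put $F_\mu=S_\mu F$ and $q=H'(F_\mu)$. The expression to be estimated is
\[
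P_\lambda\big(H(F_\mu)-qF_\mu\big)+[P_\lambda,q]F+\big(q-H'(F)\big)P_\lambda F+P_\lambda\,O(|F-F_\mu|^2).
\]
Both $q$ and $H(F_\mu)-qF_\mu$ are $\mu$-symbols, and $\mu/\lambda$ is a negative power of $\lambda$. By \eqref{E:SYMB}, the first term and $|q-S_{\lambda/8}q|_\ell$ are $O(\lambda^{-\sigma-1})$. The second term is then bounded by (a) and \eqref{E:TAIL}, since $\|Dq\|_\infty\lesssim\|F\|_{\cC^{1+r}}$. For the last two terms use \eqref{E:TAIL} and $\|F-F_\mu\|_\infty\lesssim\mu^{-1-r}\|F\|_{\cC^{1+r}}$.
\end{proof}

\subsection{Force field estimates}

We first remove a boundary layer from the density without changing the mass. The vector field
\[
\mathbf j(y)=-\frac y{|y|^3}\int_{|y|}^1(1-\varrho^2)^\alpha\varrho^2\,d\varrho\qquad(y\neq0)
\]
satisfies $\dv\mathbf j=w^\alpha$, and $\mathbf j/w^{1+\alpha}$ is smooth up to $\pa B$. Let $h_*=\frac14\min d_i^2$, and define
\[
m_0=w^\alpha,\qquad m_h=w^\alpha-\dv\big(\chi(w/h)\,\mathbf j\big)\quad(0<h\le h_*).
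\]
For $h>0$ the function $m_h$ is supported in $\{w\ge h\}$. It is $w^\alpha$ times a fixed smooth function of $(y,w/h)$, which equals $1$ for $w\ge2h$. Since $Zw/w$ is smooth,
\begin{equation}\label{E:MH}
|\nabla^jZ^km_h|\lesssim w^{\alpha-j}\quad\text{uniformly in }h.
\end{equation}
In particular $m_h$ is a $\mu$-symbol for $\mu\ge h^{-1/2}$.

\begin{lemma}[The boundary layer]\label{L:LAYER}
Under \eqref{E:AP},
\[
|\G[\zeta,m_0-m_h]|\lesssim\frac{h^{2+\alpha}}w,\qquad|\pa_\tau\G[\zeta,m_0-m_h]|\lesssim\cK\,\frac{h^{2+\alpha}}w .
\]
\end{lemma}

\begin{proof}
The kernel $\Gamma(y,z)=G(\zeta(y)-\zeta(z))$ satisfies $|\Gamma|\lesssim|y-z|^{-2}$ and $|\nabla_z\Gamma|\lesssim|y-z|^{-3}$. The kernel $\pa_\tau\Gamma$ satisfies the same bounds multiplied by $\cK$, so it suffices to treat $\Gamma$. Split it using $\chi(|y-z|/h)$.

The density $m_0-m_h$ is $O(h^\alpha)$ and is supported in $\{w\le2h\}$. Hence the near part is $O(h^{1+\alpha})$, and it vanishes unless $w(y)\lesssim h$. In the far part we integrate by parts, which gives the bound
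\[
h^{1+\alpha}\int_{w(z)\le2h,\ |y-z|\ge h}|y-z|^{-3}\,dz .
\]
On this set $|y-z|\gtrsim w(y)$. The layer $\{w\le2h\}$ meets a ball of radius $\varrho$ in volume $O(h\varrho^2)$. A dyadic sum shows that the integral is $O(h/w(y))$.
\end{proof}

The derivatives of $\G[\zeta,m]$ with respect to $\zeta$ are
\[
\G_n[\xi_1,\dots,\xi_n;m](y)=\int_B\nabla^nG(\zeta(y)-\zeta(z))\big[\xi_1(y)-\xi_1(z),\dots,\xi_n(y)-\xi_n(z)\big]m(z)\,dz .
\]

\begin{lemma}\label{L:MULTI}
Suppose that $\|\zeta\|_{C^{1,\theta}}\lesssim1$, $|\zeta(y)-\zeta(z)|\gtrsim|y-z|$ and $|m|+w|\nabla m|\lesssim w^\alpha$. Then $\|\G_0\|_\infty\lesssim1$. For $n\ge1$, $\xi_i\in C^{1,\theta}$ and all $\ell$,
\[
\|\G_n\|_\infty\lesssim\|\xi_1\|_{C^\theta}\prod_{i\ge2}\|\xi_i\|_{C^{1,\theta}},\qquad
|\G_n|_{\alpha,\ell}\lesssim|\xi_1|_{\alpha,\ell}\prod_{i\ge2}\|\xi_i\|_{C^{1,\theta}}.
\]
\end{lemma}

\begin{proof}
The $L^\infty$ bounds hold because $|y-z|^{\theta-3}$ is integrable. For the last bound normalise $\|\xi_i\|_{C^{1,\theta}}=1$ for $i\ge2$, and write $\G_n=(\mathsf Tm)\xi_1-\mathsf T(m\xi_1)$. Here $\mathsf T$ is the principal value operator whose matrix kernel is obtained by leaving the first slot of $\nabla^nG$ empty. This kernel equals $\Gamma_0(y,y-z)+O(|y-z|^{\theta-3})$, where
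\[
\Gamma_0(y,X)=\nabla^nG(\nabla\zeta(y)X)\big[\,\cdot\,,\nabla\xi_2(y)X,\dots,\nabla\xi_n(y)X\big].
\]
In the variable $X$, the function $\Gamma_0$ is homogeneous of degree $-3$ and smooth on the unit sphere, uniformly in $y$. It has mean zero on the sphere. Indeed, for every invertible $F$ the entries of $(\nabla G)(FX)$ are combinations of $X$-derivatives of functions homogeneous of degree $-2$, and so have mean zero. The function $\Gamma_0$ arises from $(\nabla G)(FX)$ by differentiation in $F$.

Kernels with these three properties define bounded operators on $L^2(\R^3)$ \cite{CZ}. Hence $\mathsf T$ is bounded on $L^2(B)$. The extension of $m$ by zero lies in $C^\theta(\R^3)$, so the cancellation also gives $\|\mathsf Tm\|_\infty\lesssim1$.

The kernel of $\phi\mathsf T\phi^{-1}-\mathsf T$ is $O(|y-x|^{-1}|y-z|^{-2})$. It defines a bounded operator on $L^2$, by Hardy's inequality $\||y-x|^{-1}(-\Delta)^{-1/2}f\|_{L^2}\le2\|f\|_{L^2}$. Thus $\|\phi\mathsf T(m\xi_1)\|_{L^2}\lesssim\|\phi m\xi_1\|_{L^2}\lesssim\|\phi\xi_1\|_\alpha$.
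\end{proof}

\begin{lemma}[Smooth densities]\label{L:SMOOTH}
Assume \eqref{E:AP}. For $0<h\le h_*$, $\sigma>1$ and every $N$,
\[
|P_\lambda\G[\zeta,m_h]|_{\alpha,\ell_\lambda}\lesssim(h\lambda^2)^{-N}+\lambda^{-\sigma}\nn\zeta_{\sigma,\alpha}.
\]
\end{lemma}

\begin{proof}
For dyadic $\mu$ and $\vartheta\in[0,1]$ let $\xi=P_{2\mu}\zeta$ and $p=S_\mu\zeta+\vartheta\xi$. For large $\mu$ the difference $p-\zeta$ has zero weighted mean on each ball, and its gradient is $O(\mu^{-r})$. So there is a dyadic $\mu_0$, with $h^{-1/2}\le\mu_0\lesssim h^{-1/2}$, such that for $\mu\ge\mu_0$ the maps $p$ are uniformly bi-Lipschitz embeddings. By Lemma~\ref{L:BASIC}(b), $\|Z^k\nabla p\|_{C^\theta}\lesssim\sum_{\mu'\le2\mu}(\mu')^{k+2\theta-r}\lesssim\mu^k$. Hence
\begin{equation}\label{E:PB}
\|Z^kp\|_{C^{1,\theta}}+\|Z^{k+1}p\|_{C^\theta}\lesssim\mu^k .
\end{equation}
Let $f=\G[p,m_h]$ and $g=\pa_\vartheta f=\G_1[\xi;m_h]$, where the $\G_n$ are now formed with $p$ in place of $\zeta$. We claim that, for $\mu\ge\mu_0$ and $\ell\ge1/\mu$,
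\begin{equation}\label{E:CLAIM}
f\text{ and }Zf\text{ are $\mu$-symbols},\qquad|\nabla^jZ^kg|_{\alpha+j,\ell}\lesssim\mu^{j+k}|\xi|_{\alpha,\ell}.
\end{equation}

\medskip\noindent{\bf Tangential derivatives.} The flow of $Z$ preserves $B$. Changing the variable $z$ by this flow and differentiating, we find
\begin{align*}
Z\G_n[\xi_1,\dots,\xi_n;m]={}&\G_{n+1}[\xi_1,\dots,\xi_n,Zp;m]+\sum_i\G_n[\dots,Z\xi_i,\dots;m]\\
&+\G_n[\xi_1,\dots,\xi_n;\dv(mZ)].
\end{align*}
Thus $Z^{k+1}f$ is a sum of terms $\G_n[Z^{k_1}p,\dots,Z^{k_n}p;m]$ with $k_i\ge1$ and $\sum k_i\le k+1$. Likewise $Z^kg$ is a sum of terms $\G_n[Z^{k_1}\xi,Z^{k_2}p,\dots,Z^{k_n}p;m]$ with $\sum k_i\le k$. By \eqref{E:MH}, all the densities $m$ satisfy the hypothesis of Lemma~\ref{L:MULTI}. That lemma, \eqref{E:PB} and Lemma~\ref{L:BASIC}(b) give the bounds in \eqref{E:CLAIM} with $j=0$.

\medskip\noindent{\bf Normal derivatives.} The function $f$ is the field of a $C_c^\infty$ density, composed with $p$. Hence it is smooth, and $\mathsf M=\nabla f(\nabla p)^{-1}$ satisfies
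\[
\mathsf M=\mathsf M^\top,\qquad\tr\mathsf M=4\pi m_h/\det\nabla p,\qquad\mathsf M\,Zp=Zf .
\]
A symmetric trace-free matrix which vanishes on a plane is zero. So this linear system for $\mathsf M$ is injective at every point of $\overline B$, and its least squares inverse gives
\begin{equation}\label{E:ALG}
\nabla f=\mathsf C\,m_h+\sum_Z\mathsf C_Z\,Zf,\qquad
\nabla g=\sum_Z\mathsf C_Z\,Zg+\Big(\mathsf C'm_h+\sum_Z\mathsf C_Z'\,Zf\Big)\nabla\xi .
\end{equation}
The second identity is the $\vartheta$-derivative of the first. All coefficients are smooth functions of $(y,\nabla p)$, and hence are $\mu$-symbols.

The operator $\nabla^{j+1}Z^k$ is a combination, with smooth coefficients, of the operators $\nabla^{j'}Z^{k'}\nabla$ with $j'\le j$ and $k'\le k$. By the first identity in \eqref{E:ALG} and the Leibniz rule, the symbol bounds for $Zf$ with at most $j$ factors $\nabla$ imply those with $j+1$ factors. So $Zf$ is a $\mu$-symbol, and then so are $\nabla f$ and $f$. The same induction applies to $g$, using the second identity and the bound $|\nabla^jZ^k\nabla\xi|_{\alpha+j+1,\ell}\lesssim\mu^{j+k+1}|\xi|_{\alpha,\ell}$ from Lemma~\ref{L:BASIC}(b). This proves \eqref{E:CLAIM}.

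\medskip\noindent{\bf Conclusion.} Writing $g_{\mu,\vartheta}$ for $g$, we have
\[
\G[\zeta,m_h]=\G[S_{\mu_0}\zeta,m_h]+\sum_{\mu\ge\mu_0}\int_0^1g_{\mu,\vartheta}\,d\vartheta .
\]
By \eqref{E:SYMB}, the first term contributes $O((\mu_0/\lambda)^{2N})$. Fix an integer $N'>\sigma$. For $\mu\le\lambda$, Lemma~\ref{L:BASIC}(c) and \eqref{E:CLAIM}, with $\ell=\ell_\mu\ge\ell_\lambda$, give
\[
|P_\lambda g|_{\alpha,\ell_\lambda}\lesssim(\mu/\lambda)^{N'}\mu^{-\sigma}\nn\zeta_{\sigma,\alpha}.
\]
For $\mu>\lambda$, \eqref{E:CLAIM} and \eqref{E:MONO} give $|P_\lambda g|_{\alpha,\ell_\lambda}\lesssim|\xi|_{\alpha,\ell_\lambda}\lesssim(\mu/\lambda)\mu^{-\sigma}\nn\zeta_{\sigma,\alpha}$. Now sum over $\mu$.
\end{proof}

The next proposition is the only place where the upper bound on $s$ is used.

\begin{proposition}[Field error terms]\label{P:FIELD}
Assume \eqref{E:AP}, and let $\ell=\ell_\lambda$.
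\begin{enumerate}
\item[(a)] Let $\sigma=s$ and $0\le h\le h_*$. For each $\lambda$ there is a splitting $\G[\zeta,m_h]=\G^\flat+\G^\sharp$ with
\[
|P_\lambda\G^\flat|_{\alpha,\ell}\lesssim\lambda^{-\sigma}(1+\nn\zeta_{\sigma,\alpha}),\qquad
|\G^\sharp|\lesssim\frac{\lambda^{-\sigma}}w,\qquad|\pa_\tau\G^\sharp|\lesssim\cK\frac{\lambda^{-\sigma}}w .
\]
If $h>0$, the same holds for every $\sigma\ge s$ with $\G^\sharp=0$ and with constants depending on $h$.
\item[(b)] If $|f|\le1/w$, then $|\langle P_\lambda f,g\rangle_\alpha|\lesssim\ell\|\phi^{-1}\nabla g\|_{\alpha+1}+\|\phi^{-1}g\|_\alpha$ for all $g\in C^1(\overline B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $h'=\max\{h,h_*\lambda^{-s/(2+\alpha)}\}$ and $\G^\flat=\G[\zeta,m_{h'}]$. Since $s<4+2\alpha$, the number $h'\lambda^2$ is bounded below by a constant times a positive power of $\lambda$. So Lemma~\ref{L:SMOOTH} bounds $\G^\flat$. The remainder is zero if $h'=h$. Otherwise it is bounded by Lemma~\ref{L:LAYER}, applied to $h$ and to $h'$. The last assertion is Lemma~\ref{L:SMOOTH} itself.

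(b) Let $\tilde g=P_\lambda g$. Integrating the identity $\dv(yw^\alpha)=(3+2\alpha)w^\alpha-2\alpha w^{\alpha-1}$ against $|\tilde g|$, we get
\[
|\langle f,\tilde g\rangle_\alpha|\le\int_Bw^{\alpha-1}|\tilde g|\lesssim\int_Bw^\alpha(|\nabla\tilde g|+|\tilde g|)
\lesssim\|\phi\|_{\alpha-1}\|\phi^{-1}\nabla\tilde g\|_{\alpha+1}+\|\tilde g\|_\alpha .
\]
The integral of $|y-x|^{-2}$ over the sphere $|y|=\varrho$ is $O(1+|\log|\varrho-|x|||)$. As $\alpha>0$, it follows that
\[
\|\phi\|_{\alpha-1}^2\le\ell^2\int_B|y-x|^{-2}w^{\alpha-1}dy\lesssim\ell^2 .
\]
Finally, \eqref{E:INT} and Lemma~\ref{L:BASIC}(a) allow us to replace $\tilde g$ by $g$.
\end{proof}

\subsection{Vorticity estimates}

For use in the appendix we allow the force $\G[\zeta,m_h]$, $0\le h\le h_*$, in \eqref{E:ZETA}. We call this the \emph{$h$-equation}. Let $\zeta$ solve it, and let $F=\nabla\zeta$ and $\sigma\ge s$. From now on
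\[
\ell_0=R\,\epsilon(\tau),\qquad\cE(\tau)=\nn{\zeta_\tau}_{\sigma,\alpha}+\epsilon\nn F_{\sigma,\alpha+1},
\]
where $R\ge1$ will be fixed later. Note that $\epsilon/\ell_\lambda\le1/R$.

Both $(\nabla\eta)^\top\nabla^*W'(\nabla\eta)=(1+\alpha)\nabla\big(w(\det\nabla\eta)^{-1/\alpha}\big)$ and $(\nabla\eta)^\top\G[\eta,m_h]$ are gradients. Hence so is $\pa_t((\nabla\eta)^\top\eta_t)$. Taking the curl, we obtain Cauchy's invariant $\nabla\eta\wedge\nabla\eta_t=\omega_0$, that is,
\begin{equation}\label{E:CAUCHY}
F\wedge F_\tau=e^{-\tau}\omega_0 .
\end{equation}

\begin{proposition}\label{P:CURL}
Assume \eqref{E:AP}, and let $\xi=P_\lambda\zeta$. Then
\[
\epsilon\lambda^\sigma|\pa_\tau(F\wedge\nabla\xi)|_{\alpha+1,\ell_\lambda}\lesssim(\cK+R^{-1})\,\cE+ae^{-\tau}\|\omega_0\|_{X^\sigma_{\alpha+1}} .
\]
\end{proposition}

\begin{proof}
By \eqref{E:INT} and \eqref{E:CAUCHY},
\[
\pa_\tau(F\wedge\nabla\xi)=F_\tau\wedge\nabla\xi+e^{-\tau}P_\lambda\omega_0-[P_\lambda,F\wedge]F_\tau .
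\]
The first two terms satisfy the bound. By Lemma~\ref{L:PARA}(a) and \eqref{E:TAIL}, the norm of the third is at most a constant times
\[
\lambda^{-\sigma}\Big(\big(\|F\|_{\cC^{1+r}}+\ell_\lambda^{-1}\big)\nn{F_\tau}_{\sigma-1,\alpha+1}+\|F_\tau\|_{\cC^r}\nn F_{\sigma,\alpha+1}\Big).
\]
Multiply by $\epsilon\lambda^\sigma$ and use \eqref{E:EMB}.
\end{proof}

\subsection{The energy inequality}

\begin{proposition}\label{P:ENERGY}
Let $\zeta$ solve the $h$-equation on $[0,T)$ and satisfy \eqref{E:AP}. Suppose that $\cS^\sigma(\eta,\eta_t)$ is locally bounded, and at most $M$ at $t=0$. If $\sigma=s$, there are $R$ and $C$, depending only on $K$ and $M$, such that
\begin{equation}\label{E:DECAY}
\nn{\zeta(\tau)}_{\sigma,\alpha}+e^{\nu\tau}\cE(\tau)\le C,\qquad0\le\tau<T .
\end{equation}
If $h>0$, the same holds for every $\sigma\ge s$, with constants which also depend on $h$ and $\sigma$.
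\end{proposition}

\begin{proof}
For a matrix $H$ let $\mathsf M=HF^{-1}$. Then $F\wedge H=F^\top(\mathsf M-\mathsf M^\top)F$, and
\[
W''(F)[H,H]=(\det F)^{-1/\alpha}\Big(\tfrac1\alpha(\tr\mathsf M)^2+|\mathsf M|^2-\tfrac12|\mathsf M-\mathsf M^\top|^2\Big).
\]
By \eqref{E:AP}, the values of $F$ lie in a compact subset of $\mathrm{GL}^+(3)$. Hence, for a large constant $C_0=C_0(K)$,
\begin{equation}\label{E:COERC}
\mathcal W_F(H):=W''(F)[H,H]+C_0|F\wedge H|^2\approx|H|^2 .
\end{equation}
Fix $\lambda$ and $x$. Let $\xi=P_\lambda\zeta$, $\ell=\ell_\lambda(\tau)$, $\phi=\phi_{x,\ell}$, and
\[
E=\lambda^{2\sigma}\int_B\phi^2\Big(w^\alpha|\xi_\tau|^2+\epsilon^2w^{\alpha+1}\mathcal W_F(\nabla\xi)\Big)dy .
\]
Then $\sup_{\lambda,x}E\approx\cE^2$. By \eqref{E:INT},
\[
\xi_{\tau\tau}+\xi_\tau+\epsilon^2\nabla^*\big(W''(F)\nabla\xi+\mathcal N\big)=-\kappa e^{-\tau}P_\lambda(\G^\flat+\G^\sharp),
\]
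where $\mathcal N=P_\lambda W'(F)-W''(F)P_\lambda F$. Take the $L^2_\alpha$ inner product with $2\lambda^{2\sigma}\phi^2\xi_\tau$. The terms in $E'$ are estimated as follows.
\begin{itemize}
\item The damping and the decay of $\epsilon^2$ contribute at most $-2\min\{1,b\}E=-8\nu E$.
\item Since $\ell$ decreases, $\pa_\tau\phi\le0$. This contribution is nonpositive by \eqref{E:COERC}.
\item The derivative $\pa_\tau W''(F)$ contributes $O(\cK\cE^2)$.
\item The term containing $W''(F)\nabla\xi$ and $\nabla\phi^2$ is $O(\epsilon\ell^{-1}\cE^2)=O(R^{-1}\cE^2)$.
\item By Lemma~\ref{L:BASIC}(b), $\|\phi^{-1}\nabla(\phi^2\xi_\tau)\|_{\alpha+1}\lesssim\lambda^{1-\sigma}\cE$. Apply Lemma~\ref{L:PARA}(b) to a cutoff of $W'$. It shows that $\mathcal N$ contributes $O\big(\epsilon^2\cE+(\cK+R^{-1})\cE^2\big)$.
\item By Proposition~\ref{P:CURL}, $\pa_\tau|F\wedge\nabla\xi|^2$ contributes $O\big((\cK+R^{-1})\cE^2+e^{-\tau}\cE\big)$.
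\item By Proposition~\ref{P:FIELD}(a), $\G^\flat$ contributes $O\big(e^{-\tau}(1+\nn\zeta_{\sigma,\alpha})\cE\big)$.
\end{itemize}
Put $Y(\tau)=1+\sup_{\tau'\le\tau}e^{\nu\tau'}\cE(\tau')$, which is finite. The norms $\nn\cdot$ become weaker as $\tau$ increases. Hence $\nn{\zeta(\tau)}_{\sigma,\alpha}\le M+\int_0^\tau\cE\lesssim Y$. So far we have
\begin{equation}\label{E:EN1}
E'+8\nu E\le Ce^{-2\nu\tau}\big(R^{-1}+\cK+e^{-\nu\tau}\big)Y^2-2\kappa e^{-\tau}\lambda^{2\sigma}\langle P_\lambda\G^\sharp,\phi^2\xi_\tau\rangle_\alpha .
\end{equation}

We integrate the last term by parts in time. Let
\[
I=2\kappa e^{-\tau}\lambda^{2\sigma}\langle P_\lambda\G^\sharp,\phi^2\xi\rangle_\alpha .
\]
We have $\pa_\tau\phi^2=2(\ell'/\ell)\phi^2(1-\phi^2)$ and $|\ell'/\ell|\le b$. Recall that $\ell=R\epsilon+\lambda^{-1}$. For both $g=\phi^2\xi$ and $g=(\pa_\tau\phi^2)\xi$ it follows that
\[
\ell\|\phi^{-1}\nabla g\|_{\alpha+1}+\|\phi^{-1}g\|_\alpha\lesssim R\epsilon\|\phi\nabla\xi\|_{\alpha+1}+\|\phi\xi\|_\alpha\lesssim R\lambda^{-\sigma}Y .
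\]
By Proposition~\ref{P:FIELD}, $|I|\lesssim Re^{-\tau}Y$, and the last term of \eqref{E:EN1}, including its sign, equals $-I'+O\big(R(1+\cK)e^{-\tau}Y\big)$. Since $4\nu\le1$,
\[
(E+I)'+8\nu(E+I)\le Ce^{-2\nu\tau}\big(R^{-1}+R\cK+Re^{-\nu\tau}\big)Y^2 .
\]
Integrate with the factor $e^{8\nu\tau}$, and take the supremum over $\lambda$, $x$ and earlier times. This gives
\begin{equation}\label{E:GRON}
Y(\tau)^2\le CR\,Y(\tau)+\frac CR\,Y(\tau)^2+CR\int_0^\tau\big(\cK+e^{-\nu\tau'}\big)Y^2\,d\tau',
\end{equation}
where $C\ge1$ does not depend on $R$. Fix $R=4C$. Young's inequality, Gronwall's lemma and \eqref{E:AP} now bound $Y$.
\end{proof}

Let $r'=s-4-\alpha$, so that $r'>r$. By \eqref{E:EMB}, the case $\sigma=s$ of \eqref{E:DECAY} yields
\begin{equation}\label{E:HIGH}
\|\zeta_\tau\|_\infty+\|\nabla\zeta_\tau\|_{\cC^{r'}}+\epsilon\|\nabla\zeta\|_{\cC^{1+r'}}\le Ce^{-\nu\tau}.
\end{equation}
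Since $a>0$, \eqref{E:MONO}, \eqref{E:CAUCHY} and \eqref{E:DECAY} also show that $\cS^\sigma(\eta,\eta_t)$ is bounded on $[0,T)$ if $T<\infty$. This last bound depends on $a$ and $T$.

\subsection{Proof of the main theorem}\label{SS:PROOF}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
Let $K=2+\sup\cQ(\bar\zeta)+\int_0^\infty\bar\cK$, and enlarge $M$ so that $M>\bar a+|\bar\kappa|$. Consider any sequence of parameters and data with $a>0$ and $\cS^s\le M$ for which the left side of \eqref{E:CLOSE} tends to zero. We show that, along a subsequence, the solutions $\zeta^n$ are global, satisfy \eqref{E:AP} with $T=\infty$, and converge to $\bar\zeta$ in $\|\cdot\|_*$ uniformly in $\tau$. By contradiction, this gives both $\varepsilon_0$ and (a).

The data converge in $\|\cdot\|_*$, by \eqref{E:EMB} and $r<r'$. For large $n$, Theorem~\ref{T:LOCAL} gives a solution $\zeta^n$. Let $T_n>0$ be the largest time such that $\zeta^n$ exists on $[0,T_n)$, has locally bounded $\cS^s$, and satisfies \eqref{E:AP}. Then \eqref{E:HIGH} holds on $[0,T_n)$, uniformly in $n$. We may assume that $T_n\to T_*\in[0,\infty]$.

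The functions $\zeta^n$ and $\zeta^n_\tau$ are bounded in $C^{1,\theta}$, and $\zeta^n_{\tau\tau}$ is bounded in $L^\infty$ by the equation. So a subsequence converges in $C^1_{\rm loc}([0,T_*);C^1(\overline B))$. The limit is a solution with the parameters and data of $\bar\zeta$, and by uniqueness it is $\bar\zeta$.

Each frequency block converges, and \eqref{E:HIGH} controls the high frequencies. Therefore $\|\zeta^n_\tau-\bar\zeta_\tau\|_*\to0$ and $\cK_n\to\bar\cK$ at every $\tau<T_*$. Dominated convergence, with majorant $C(e^{-\nu\tau}+\bar\cK)$, gives
\[
\int_0^{T_n}\big(\|\zeta^n_\tau-\bar\zeta_\tau\|_*+|\cK_n-\bar\cK|\big)\,d\tau\to0 .
\]
Thus $\sup_{\tau<T_n}\|\zeta^n-\bar\zeta\|_*\to0$, and for large $n$ the bound \eqref{E:AP} holds on $[0,T_n)$ with $K-1$ in place of $K$. If $T_n$ were finite, $\cS^s$ would stay bounded up to $T_n$. Theorem~\ref{T:LOCAL}, applied to the autonomous equation \eqref{E:ETA} shortly before that time, would extend both the solution and \eqref{E:AP} beyond $T_n$. Hence $T_n=\infty$.

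The decay of $\cK$ is contained in \eqref{E:HIGH}. Let $v_\infty=\lim_{\tau\to\infty}\zeta$, which is an embedding because $\cQ\le K$. Since $\eta_t=\zeta+\zeta_\tau$, we obtain (b).

By \eqref{E:MONO} and \eqref{E:DECAY}, we have $\|\zeta\|_{X^{s-1}_\alpha}\lesssim1$ and $\|\zeta_\tau\|_{X^{s-1}_\alpha}\lesssim e^{-\nu\tau}$. As $s-1>2$, this gives $\|\nabla^2\zeta\|_{\alpha+2}\lesssim1$ and $\|\nabla^2(\zeta-v_\infty)\|_{\alpha+2}\lesssim e^{-\nu\tau}$. Together with (b), it shows that $\nabla^*W'(\nabla\zeta)$ converges in $L^2_\alpha$ at the rate $e^{-\nu\tau}$. The same is true of $\G[\zeta,w^\alpha]$, by Lemma~\ref{L:MULTI} on the segment from $\zeta$ to $v_\infty$. Now (c) follows from \eqref{E:ETA} and homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:EULER}]
We obtain the labels \eqref{E:GAUGE} by Moser's method \cite{Mo}. Choose $d_i$ so that the integral of $w^\alpha$ over the $i$th ball is the mass of $\rho_0$ on the $i$th component of $\Omega_0$. Let $\Theta:\overline B\to\overline\Omega_0$ be an orientation preserving diffeomorphism which matches these components. By \eqref{E:PV}, $(\rho_0\circ\Theta)\det\nabla\Theta=fw^\alpha$ with $f$ smooth and positive on $\overline B$. The function $f-1$ has zero weighted mean on each ball.

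Expansion in the spaces $\mathcal V_n^\alpha$ gives $\psi\in\bigcap_\sigma X^\sigma_\alpha=C^\infty(\overline B)$ with $\mathcal L_\alpha\psi=f-1$. The vector field $U=w\nabla\psi+\sum_{i<j}(\sn_{ij}\psi)\sn_{ij}$ is tangent to $\pa B$, and $\dv(w^\alpha U)=(1-f)w^\alpha$. Hence the flow of $U/(1+\vartheta(f-1))$, run for $0\le\vartheta\le1$, carries $w^\alpha dy$ to $fw^\alpha dy$. Composing it with $\Theta$, we obtain a smooth $\eta_0$ with $(\rho_0\circ\eta_0)\det\nabla\eta_0=w^\alpha$.

For the data $(A\rho_0,V\mathbf u_0)$, use $Vt$ as the time variable. We get \eqref{E:ETA} with
\[
a^2=A^{\gamma-1}/V^2,\qquad\kappa=cA/V^2,
\]
and with the fixed smooth data $\eta_0$ and $v_0=\mathbf u_0\circ\eta_0$. For $\bar a=\bar\kappa=0$ the solution is $\bar\zeta=e^{-\tau}\eta_0+(1-e^{-\tau})v_0$. It is expanding by \eqref{E:FREE} and the compactness of $[0,1]$. So Theorem~\ref{T:MAIN} applies when $a$ and $\kappa$ are small.

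In the new time variable, $(1+t)^3\rho(t,(1+t)\zeta)=Aw^\alpha/\det\nabla\zeta$. The rescaled densities, extended by zero, are therefore bounded in $C^\theta(\R^3)$ and have uniformly bounded supports. They converge weakly by Theorem~\ref{T:MAIN}(b), and hence uniformly.
\end{proof}

\appendix
\section{Local existence and uniqueness}\label{S:LWP}

\begin{theorem}\label{T:LOCAL}
Let $\gamma>1$ and $\kappa\in\R$. For $a\ge0$, a solution of \eqref{E:ETA} is determined by its data. If $a>0$ and
\[
a+|\kappa|+\cQ(\eta_0)+\cS^s(\eta_0,v_0)\le M,
\]
then there is a solution with bounded $\cS^s(\eta,\eta_t)$ on a time interval whose length depends only on $M$.
\end{theorem}

We use one result from the literature. By \cite[Theorems 2 and 4]{IT}, for every $\gamma>1$ the Euler equations with a physical vacuum are locally well-posed in weighted Sobolev spaces of every sufficiently high order, and the continuation criterion does not depend on the order. Consequently, if the domain is smooth, $\rho_0^{\gamma-1}$ and $\mathbf u_0$ are smooth up to the boundary, and \eqref{E:PV} holds, then there is a solution with the same properties for a short time. In our variables: \emph{for $\kappa=0$, $a>0$ and smooth data with $\cQ(\eta_0)<\infty$, equation \eqref{E:ETA} has a smooth local solution.}

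\begin{proof}[Proof of Theorem~\ref{T:LOCAL}]
\noindent{\bf Uniqueness.} It suffices to show that two solutions $\zeta^0,\zeta^1$ with the same data agree for a short time. Let $\xi=\zeta^1-\zeta^0$. For a short time the maps $\zeta^\vartheta=\zeta^0+\vartheta\xi$, $0\le\vartheta\le1$, are uniformly bi-Lipschitz, and $\overline W=\int_0^1W''(\nabla\zeta^\vartheta)\,d\vartheta$ is uniformly close to $W''(\nabla\zeta^0)$. By Lemma~\ref{L:MULTI} with $\ell=\infty$,
\[
\|\xi_{\tau\tau}+\xi_\tau+\epsilon^2\nabla^*(\overline W\nabla\xi)\|_\alpha\lesssim\|\xi\|_\alpha .
\]
By \eqref{E:CAUCHY}, $\nabla\zeta^0\wedge\nabla\xi_\tau=-\nabla\xi\wedge\nabla\zeta^1_\tau$. Hence $|\pa_\tau(\nabla\zeta^0\wedge\nabla\xi)|\lesssim|\nabla\xi|$. The energy
\[
E=\|\xi\|_\alpha^2+\|\xi_\tau\|^2_\alpha+\epsilon^2\int_Bw^{\alpha+1}\Big(\overline W[\nabla\xi,\nabla\xi]+C_0|\nabla\zeta^0\wedge\nabla\xi|^2\Big)dy
\]
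is coercive by \eqref{E:COERC}. Since $\pa_\tau\overline W$ is bounded, $E'\lesssim E$. So $\xi=0$.

\medskip\noindent{\bf Smooth solutions of the $h$-equation.} Let $a,h>0$, and let the data be smooth. Fix a small step $\Delta>0$ and put $\tau_j=j\Delta$. On each interval $(\tau_j,\tau_{j+1})$ solve \eqref{E:ZETA} with $\kappa=0$. At each time $\tau_j$, $j\ge1$, add
\[
-\Delta\,\kappa e^{-\tau_j}\G[\zeta(\tau_j),m_h]
\]
to $\zeta_\tau$. This increment is smooth. It preserves \eqref{E:CAUCHY}, because $\nabla\G\,(\nabla\zeta)^{-1}$ is symmetric.

Assume \eqref{E:AP} with $K=\cQ(\eta_0)+2$. By Proposition~\ref{P:FIELD}(a) with $\G^\sharp=0$, each jump increases the energy $E$ of Proposition~\ref{P:ENERGY} by at most $C\Delta e^{-\tau_j}Y(\tau_j-)^2$. The proof of that proposition therefore applies, with the additional term
\[
C\Delta\sum_{0<\tau_j\le\tau}e^{-\nu\tau_j}Y(\tau_j-)^2
\]
on the right of \eqref{E:GRON}. Gronwall's lemma gives \eqref{E:DECAY} for every $\sigma\ge s$, uniformly in $\Delta$. In particular $\cK\le C$. So \eqref{E:AP} holds with $K-1$ in place of $K$ up to a time $T_h>0$ which is independent of $\Delta$.

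Until that time the approximate solution is bounded in $C^\infty(\overline B)$ and uniformly embedded. It thus has a smooth limit at any earlier endpoint, and can be continued from there. Hence it exists on $[0,T_h]$. Let $\Delta\to0$. The jumps are $O(\Delta)$ in every $C^k$ norm, and they form Riemann sums for the force. By the Arzel\`a--Ascoli theorem, a subsequence converges to a smooth solution of the $h$-equation.

\medskip\noindent{\bf Removal of the regularisation.} Now take the data of the theorem, and put $F_0=\nabla\eta_0$ and $H_0=\nabla v_0$. For large $\mu$ we have $\cQ(S_\mu\eta_0)\le M+1$. The vorticity $\omega_\mu=S_\mu F_0\wedge S_\mu H_0$ of the data $(S_\mu\eta_0,S_\mu v_0)$ satisfies
\[
\omega_\mu-S_\mu\omega_0=(S_\mu F_0-F_0)\wedge S_\mu H_0+\sum_{\lambda>\mu}[P_\lambda,F_0\wedge]H_0 .
\]
By Lemma~\ref{L:PARA}(a) with $\ell_0=\infty$, the right side is $O(\mu^{-s}\|F_0\|_{X^s_{\alpha+1}}\|v_0\|_{X^s_\alpha})$ in $L^2_{\alpha+1}$. The left side lies in $\Pi_{4\mu}$. Hence $a\|\omega_\mu\|_{X^s_{\alpha+1}}\le C(M)$, and so $\cS^s(S_\mu\eta_0,S_\mu v_0)\le C(M)$.

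Solve the $h$-equation with these data and with $h=h_*/\mu$, and take $K=M+3$. Proposition~\ref{P:ENERGY} with $\sigma=s$ gives $\cK\le C(M)$ for as long as \eqref{E:AP} holds. So \eqref{E:AP} holds with $K-1$ in place of $K$ up to a time $T(M)>0$. Until that time the same proposition with $\sigma>s$ bounds all higher norms, and the previous step continues the smooth solution. Thus it exists on $[0,T(M)]$.

The bounds \eqref{E:DECAY} for $\sigma=s$ and \eqref{E:HIGH} are uniform in $\mu$. As in Section~\ref{SS:PROOF}, a subsequence converges in $C^1([0,T(M)];C^1(\overline B))$. Since $m_h\to w^\alpha$ uniformly, the limit solves \eqref{E:ZETA}. It inherits the bounds on each frequency block, and its vorticity is conserved by \eqref{E:CAUCHY}. Hence its norm $\cS^s$ is bounded.
\end{proof}

\end{document}
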